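\documentclass[twoside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{\sc Definitions}
\newtheorem{examples}[theorem]{\sc Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{claim}[theorem]{}

\def\M{\mathcal{M}}
\def\I{\mathcal{I}}
\def\ot{\otimes}
\def\sq{\mathbin{\square}}
\def\K{\operatorname{Ker}}
\def\Id{\mathrm{Id}}
\def\Ext{\mathbf{Ext}_{\I}}
\def\bD{\overline{\Delta}}
\def\ep{\varepsilon}

\begin{document}
\title[Injective Comodules and Cotensor Coalgebras]{Injective Comodules and
Cotensor Coalgebras in Monoidal Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a coseparable subcoalgebra of a coalgebra $E$ in an abelian monoidal
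category, and let $\widetilde D$ be the union of its wedge powers. Under
exactness and splitting assumptions, A. Ardizzoni proved that $\widetilde D$ is
hereditary if and only if it is formally smooth, if and only if it is a cotensor
coalgebra over $D$. We give a short proof. It rests on one fact: a morphism of
relatively injective $\widetilde D$-comodules is invertible as soon as it is
invertible on the largest $D$-subcomodules. Used once, this fact gives a
coalgebra retraction of $\widetilde D$ onto $D$. Used again, it gives a
decomposition $\widetilde D\simeq D\oplus(M\square_D\widetilde D)$, whose
iteration is the cotensor coalgebra. The category need not be complete, and only
the inclusion of $D$ in $\widetilde D$ is required to split.
\end{abstract}
\maketitle

\section*{Introduction}

Over a field, a coalgebra with coseparable coradical is hereditary exactly when
it is formally smooth, and exactly when it is one of the cotensor coalgebras of
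Nichols \cite{Ni} over its coradical. This is a theorem of Jara, Llena, Merino
and \c{S}tefan \cite{JLMS}; for path coalgebras see also \cite{Ch}. Ardizzoni
\cite[Theorem 3.23]{Ar} extended it to abelian monoidal categories. There the
coradical is replaced by a coseparable subcoalgebra $D$ of a coalgebra $E$, and
the statement concerns the union $C=\widetilde D$ of the wedge powers $D^n$.

The proof in \cite{Ar} is the only one we know in this generality. It compares
each layer $D^{n+1}/D^n$ with a cotensor power of $M=D^2/D$, using connecting
homomorphisms and a long series of identities among them. It also imports three
theorems: the existence of a coalgebra retraction $C\to D$ from \cite{AMS2}, and
the universal property and the formal smoothness of the cotensor coalgebra from
\cite{AMS1}.

Our purpose is to prove Ardizzoni's result, as Theorem \ref{teo:main}, without
studying the layers and without quoting those theorems. The tool is Proposition
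\ref{pro:iso}, which detects isomorphisms of relatively injective $C$-comodules
on their largest $D$-subcomodules. Applied to a direct summand of $D\ot C$, it
produces the retraction $C\to D$. If $C$ is hereditary, it also applies to $C/D$
and gives $C/D\simeq M\square_DC$. Hence
\[
C\simeq D\oplus(M\square_DC)\simeq D\oplus M\oplus(M\square_DM\square_DC)
\simeq\cdots,
\]
and the direct limit is the required isomorphism $C\simeq T^c_D(M)$. Apart from
the construction of the objects in the statement, we use only dimension shifting
for relative Ext. The hypotheses are slightly weaker than in \cite{Ar}; see
Remark \ref{rem:hyp}.

The ingredients have classical models. Proposition \ref{pro:iso} is a relative
form of the uniqueness of injective hulls of comodules \cite{Gr}. Proposition
\ref{pro:retraction} is a dual Wedderburn principal theorem. It is obtained by
cohomological methods in \cite{AMS2}, whereas we lift an idempotent, an old tool
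for results of this kind (see e.g. \cite{Az}). The isomorphism
$C/D\simeq M\square_DC$ is dual to the description of the radical of a finite
dimensional hereditary algebra as a projective module, which is a familiar route
to tensor algebras. For this see \cite[Chapter 4]{Be} and \cite[Section 2]{Hu};
a structure theorem for hereditary algebras in separable fusion categories is
proved in \cite{HS}. The resolution in Theorem \ref{teo:smooth} is dual to the
standard one for a tensor algebra \cite{CQ}, \cite[Proposition 2.1]{Hu}. Finally,
the short proof of Theorem \ref{teo:hered} is that of \cite[Theorem 3.22]{Ar},
included for completeness.
\medskip

\textbf{Notations.} An object and its identity morphism are often denoted by the
same symbol. A morphism \emph{cosplits} if it has a retraction. We write
$(u,v):X\to Y\oplus Z$ for the morphism with components $u$ and $v$. Subobjects
are written as inclusions, and $\bigcup_nX_n$ is the direct limit of an
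increasing sequence of subobjects.

\section{Monoidal Categories}

\begin{claim}\label{cl:setting}
Throughout the paper, $(\M,\ot,\mathbf 1)$ is a monoidal category such that
\begin{itemize}
\item $\M$ is abelian, cocomplete and satisfies AB5;
\item the functors $X\ot(-)$ and $(-)\ot X$ are additive and exact, and commute
with denumerable coproducts, for every $X\in\M$.
\end{itemize}
Associativity and unit constraints are omitted. The tensor functors preserve
direct limits of sequences, since these are cokernels of morphisms between
denumerable coproducts. Kernels, cokernels and direct limits of sequences of
bicomodules are therefore computed in $\M$. By AB5, increasing unions commute
with inverse images.
\end{claim}

\begin{claim}\label{cl:cotensor}
Let $D$ be a coalgebra in $\M$. The cotensor product of a right $D$-comodule $X$
and a left $D$-comodule $Y$ is the equalizer $\chi:X\square_DY\to X\ot Y$ of the
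two morphisms $X\ot Y\to X\ot D\ot Y$ given by the coactions. It is associative,
and we identify
\[
X\square_D(D\ot U)=X\ot U,\qquad (U\ot D)\square_DY=U\ot Y\qquad(U\in\M).
\]
In particular $({}^D\M^D,\square_D,D)$ is a monoidal category
\cite[Section 2]{AMS1}. Since $\ot$ preserves denumerable coproducts and these
are exact, $\square_D$ preserves them too. From now on $\square$ means
$\square_D$.

A coalgebra homomorphism $\pi:A\to D$ turns $A$-comodules into $D$-comodules. By
coassociativity, the coaction of a right $A$-comodule $X$ factors through
$X\sq A$. In particular $\Delta_A=\chi\bD$ for a unique $\bD:A\to A\sq A$, and
$(A,\bD,\pi)$ is a coalgebra in ${}^D\M^D$.
\end{claim}

\begin{claim}\label{cl:injective}
Let $A,B$ be coalgebras, and let $\I$ be the class of morphisms of
$(A,B)$-bicomodules that cosplit in $\M$. One-sided comodules are the cases
$A=\mathbf 1$ and $B=\mathbf 1$. A bicomodule $X$ is \emph{$\I$-injective} if
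morphisms into $X$ extend along all morphisms in $\I$. The functor
$U\mapsto A\ot U\ot B$ is right adjoint to the forgetful functor, and the unit
$X\to A\ot X\ot B$ lies in $\I$. So $X$ is $\I$-injective if and only if it is a
retract of some $A\ot U\ot B$, if and only if this unit has a bicolinear
retraction.

We use two basic properties of relative Ext \cite[Chapter IX]{Mac}. First, $X$ is
$\I$-injective if and only if $\Ext^1(-,X)=0$. Second, if $L\to J$ lies in $\I$
and $J$ is $\I$-injective, then $\Ext^2(-,L)\simeq\Ext^1(-,J/L)$. For such a
morphism $L\to J$ we thus have
\begin{equation}\label{eq:shift}
\Ext^2(-,L)=0\quad\Longleftrightarrow\quad J/L\text{ is $\I$-injective}.
\end{equation}
\end{claim}

\begin{definitions}
As in \cite{AMS2,Ar}, a coalgebra $A$ is \emph{coseparable} if $\Ext^1(-,A)=0$
on $A$-bicomodules, and \emph{formally smooth} if $\Ext^2(-,A)=0$ on
$A$-bicomodules. It is \emph{right hereditary} if $J/L$ is $\I$-injective
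whenever $J$ is an $\I$-injective right $A$-comodule and $L\to J$ lies in $\I$.
Left hereditary coalgebras are defined with left comodules.
\end{definitions}

\begin{lemma}\label{lem:cosep}
Let $D$ be a coseparable coalgebra and let $W$ be a $D$-bicomodule.
\begin{enumerate}
\item[(a)] $\Delta_D$ has a bicolinear retraction $\gamma$, and $W$ is
$\I$-injective.
\item[(b)] For every coalgebra homomorphism $A\to D$, the right $A$-comodule
$W\sq A$ and the $A$-bicomodule $A\sq W\sq A$ are $\I$-injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The bicomodule $D$ is $\I$-injective and $\Delta_D\in\I$, so $\gamma$ exists.
Hence $W=D\sq W\sq D$ is a retract of
$(D\ot D)\sq W\sq(D\ot D)=D\ot W\ot D$. It follows that $W\sq A$ is a retract of
$D\ot W\ot A$, and $A\sq W\sq A$ is a retract of $A\ot W\ot A$.
\end{proof}

\begin{claim}\label{cl:T}
For a $D$-bicomodule $N$, the \emph{cotensor coalgebra} \cite[Section 2]{AMS1} is
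\[
T=T^c_D(N)=\bigoplus_{n\geq0}N^{\square n},\qquad N^{\square0}=D.
\]
Denote its injections and projections by $i_n$ and $p_n$, and identify
$N^{\square a}\sq N^{\square b}$ with $N^{\square(a+b)}$. The coalgebra structure
is given by $\ep_T=\ep_Dp_0$ and $\Delta_T=\chi\bD$, where
\[
\bD\,i_n=\sum_{a+b=n}i_a\sq i_b .
\]
The projection $p_0$ is a coalgebra homomorphism, and the $D$-bicomodule
structure it induces on $T$ is that of the direct sum.
\end{claim}

\section{Wedge products and injective comodules}

\begin{claim}\label{cl:wedge}
Fix a subcoalgebra $D$ of a coalgebra $E$, that is, a coalgebra homomorphism
$D\to E$ which is a monomorphism in $\M$. For $n\geq1$, the \emph{wedge power}
$D^n$ is the kernel of the iterated comultiplication $E\to E^{\ot n}$ followed by
the projection onto $(E/D)^{\ot n}$. Thus $D^1=D$ and $D^2=D\wedge_ED$. The $D^n$
form an increasing sequence of subcoalgebras \cite[Section 1]{AMS1}. By AB5,
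their direct limit
\[
C:=\widetilde D=\bigcup_nD^n
\]
is a subcoalgebra of $E$; we denote its structure by $\Delta,\ep$. Put $V=C/D$
and let $p:C\to V$ be the projection. Define $w_n:C\to V^{\ot n}$ by $w_1=p$ and
$w_{n+1}=(p\ot w_n)\Delta$. Since $V^{\ot n}\to(E/D)^{\ot n}$ is a monomorphism,
$\K(w_n)=D^n$.
\end{claim}

\begin{claim}\label{cl:socle}
For a right $C$-comodule $(X,\rho)$ and $n\geq1$, set
\[
\partial^n=(X\ot w_n)\rho:X\to X\ot V^{\ot n},\qquad
X_n=\K(\partial^n)=\rho^{-1}(X\ot D^n).
\]
By \ref{cl:setting}, $X=\bigcup_nX_n$. As $\partial^n$ is natural in $X$, a
colinear morphism $u:X\to Y$ restricts to $u_n:X_n\to Y_n$. For a subcomodule
$Z\subseteq X$ we have $Z_1=Z\cap X_1$. The subobject $X_1$ is itself a
subcomodule, because $\partial^1$ is colinear. It is the largest one whose
coaction factors through $D$.

We have $C_1=D$: indeed $\partial^1$ vanishes on $D$, and
$(\ep\ot V)\partial^1=p$. Hence $(U\ot C)_1=U\ot D$ for every $U\in\M$. For the
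comodule $V$ we have $\partial^1p=(p\ot p)\Delta$, so that
\[
V_1=D^2/D=:M.
\]
By symmetry, both $C$-coactions on $M$ factor through $D$. This is the
$D$-bicomodule structure of $M$.
\end{claim}

\begin{lemma}\label{lem:nil}
Let $h$ be an endomorphism of a right $C$-comodule $X$ which vanishes on $X_1$.
Then $h^n$ vanishes on $X_n$ for every $n\geq1$, and $\Id_X-h$ is invertible.
\end{lemma}

\begin{proof}
Coassociativity gives $\partial^{n+1}=(\partial^1\ot V^{\ot n})\partial^n$, so
$\partial^n$ maps $X_{n+1}$ into $X_1\ot V^{\ot n}$. Therefore
$\partial^nh=(h\ot V^{\ot n})\partial^n$ vanishes on $X_{n+1}$. This means that
$h(X_{n+1})\subseteq X_n$, and the first assertion follows by induction. Thus
$\Id-h$ is an automorphism of each $X_n$, with inverse $\Id+h+\dots+h^{n-1}$, and
hence an automorphism of their union.
\end{proof}

\begin{proposition}\label{pro:iso}
Assume that $D\to C$ has a retraction $r$ in $\M$. Let $X,Y$ be $\I$-injective
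right $C$-comodules.
\begin{enumerate}
\item[(a)] The inclusion $Y_1\to Y$ cosplits in $\M$.
\item[(b)] If $u:X\to Y$ is colinear and $u_1$ is an isomorphism, then $u$ is an
isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\beta:Y\ot C\to Y$ be a colinear retraction of $\rho$. It restricts to
$\beta_1:Y\ot D\to Y_1$. Since $\rho$ maps $Y_1$ into $Y\ot D$, the morphism
$\beta_1(Y\ot r)\rho:Y\to Y_1$ is the identity on $Y_1$.

(b) By (a) and the $\I$-injectivity of $X$, the morphism $u_1^{-1}$ extends to a
colinear morphism $v:Y\to X$. Then $\Id_X-vu$ vanishes on $X_1$ and $\Id_Y-uv$
vanishes on $Y_1$. By Lemma \ref{lem:nil}, both $vu$ and $uv$ are invertible.
\end{proof}

\begin{proposition}\label{pro:retraction}
If $D$ is coseparable and $D\to C$ cosplits in $\M$, then $D\to C$ has a
retraction $\pi$ which is a coalgebra homomorphism.
\end{proposition}

\begin{proof}
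The $(D,C)$-bicomodule $Y=D\ot C$ is $\I$-injective, and the inclusion of
$Y_1=D\ot D$ cosplits in $\M$. So the idempotent $\Delta_D\gamma$ of $Y_1$ extends
to a bicomodule endomorphism $e$ of $Y$. Since $h=e(\Id-e)$ vanishes on $Y_1$,
Lemma \ref{lem:nil} gives $Y=\bigcup_n\K(h^n)$. The polynomials $t^n$ and
$(1-t)^n$ generate the unit ideal of $\mathbb Z[t]$, whence
$\K(h^n)=\K(e^n)\oplus\K((\Id-e)^n)$. In the limit we find that
\[
Q=\bigcup_n\K((\Id-e)^n)
\]
is a direct summand of the bicomodule $Y$. In particular $Q$ is $\I$-injective as
a right $C$-comodule. Moreover $Q_1=Q\cap Y_1$ is the image of $\Delta_D\gamma$,
that is, the image of $\Delta_D$.

The restriction $u:Q\to C$ of $\ep_D\ot C$ is right colinear, and $u_1$ has
inverse $\Delta_D$. By Proposition \ref{pro:iso}, $u$ is an isomorphism. Let
$\lambda:C\to D\ot C$ be $u^{-1}$ followed by the inclusion of $Q$, and put
$\pi=(D\ot\ep)\lambda$. Right colinearity of $\lambda$ gives
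$\lambda=(\pi\ot C)\Delta$. From $\lambda|_D=\Delta_D$ we get $\pi|_D=\Id_D$, and
from $(\ep_D\ot C)\lambda=\Id_C$ we get $\ep_D\pi=\ep$.

Finally, $(\Delta_D\ot C)\lambda$ factors through $D\ot Q$, because $Q$ is a left
subcomodule, and $\lambda(\ep_D\ot C)$ is the identity on $Q$. Therefore
\[
(\Delta_D\ot C)\lambda=(D\ot\lambda)(D\ot\ep_D\ot C)(\Delta_D\ot C)\lambda
=(D\ot\lambda)\lambda .
\]
Composing with $D\ot D\ot\ep$ yields
$\Delta_D\pi=(D\ot\pi)\lambda=(\pi\ot\pi)\Delta$.
\end{proof}

\section{Main results}

We keep the notation $C=\widetilde D$, $V=C/D$, $M=D^2/D$ of the previous
section.

\begin{theorem}\label{teo:cotensor}
Assume that $D$ is coseparable, that $D\to C$ cosplits in $\M$, and that the
right $C$-comodule $V$ is $\I$-injective. Then $C\simeq T^c_D(M)$ as coalgebras.
\end{theorem}

\begin{proof}
\emph{Step 1: $C\simeq D\oplus(M\sq C)$.} Choose $\pi$ as in Proposition
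\ref{pro:retraction}, and regard $C$ and $V$ as $D$-bicomodules through $\pi$.
Since $\pi|_D=\Id_D$, the morphism $(\pi,p):C\to D\oplus V$ is an isomorphism of
$D$-bicomodules, and $M=V_1$ is a subbicomodule of $V$. The inclusion $M\to V$
cosplits in $\M$ by Proposition \ref{pro:iso}(a). By Lemma \ref{lem:cosep}(a) it
has a $D$-bicolinear retraction $q$. Consider
\[
\varphi:\ V\xrightarrow{\ \rho\ }V\sq C\xrightarrow{\ q\,\square\,C\ }M\sq C .
\]
This is a morphism of right $C$-comodules. Its source is $\I$-injective by
assumption, and its target by Lemma \ref{lem:cosep}(b). We have
\[
(M\sq C)_1=(M\sq C)\cap(M\ot D)=M\sq D,
\]
and $\varphi_1$ is the canonical isomorphism $M\to M\sq D$. By Proposition
\ref{pro:iso}(b), $\varphi$ is an isomorphism. Set $g=qp:C\to M$. Then
$\varphi p=(g\sq C)\bD$, so that
\[
\theta=\bigl(\pi,(g\sq C)\bD\bigr):C\longrightarrow D\oplus(M\sq C)
\]
is an isomorphism of $D$-bicomodules.
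\smallskip

\emph{Step 2: iteration.} Define $f_n:C\to M^{\square n}$ and
$d_n:C\to M^{\square n}\sq C$ by
\[
f_0=\pi,\qquad f_{n+1}=(f_n\sq g)\bD,\qquad d_n=(f_n\sq C)\bD .
\]
Since $(C,\bD,\pi)$ is a coalgebra in ${}^D\M^D$, we have $f_1=g$, $d_0=\Id_C$
and, for all $a,b,n\geq0$,
\begin{gather}
(f_a\sq f_b)\bD=f_{a+b},\label{eq:mult}\\
(M^{\square n}\sq\theta)\,d_n=(f_n,d_{n+1}).\label{eq:iter}
\end{gather}
As $M^{\square n}\sq\theta$ is invertible, \eqref{eq:iter} shows by induction that
\[
(f_0,\dots,f_{n-1},d_n):C\longrightarrow
\Bigl(\bigoplus_{a<n}M^{\square a}\Bigr)\oplus(M^{\square n}\sq C)
\]
is an isomorphism. Hence $(f_0,\dots,f_{n-1})$ maps $K_n=\K(d_n)$ isomorphically
onto $\bigoplus_{a<n}M^{\square a}$. By \eqref{eq:iter} we also have
$K_n=\K(f_n)\cap K_{n+1}$. So the $K_n$ increase, and these isomorphisms are
compatible with the inclusions.

For $n\geq1$, the morphism $f_n$ followed by $M^{\square n}\subseteq M^{\ot n}$ is
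$q^{\ot n}w_n$, which vanishes on $D^n$. Since $D^n$ is a subcoalgebra, $d_n$
vanishes on $D^n$ too. Thus $\bigcup_nK_n=C$, and the direct limit of our
isomorphisms is an isomorphism $f:C\to T=T^c_D(M)$.
\smallskip

\emph{Step 3: $f$ is a coalgebra homomorphism.} On the subcoalgebra $D^n$ we have
$f=\sum_{a<n}i_af_a$, and $f_a=0$ for $a\geq n$. Hence, on $D^n$, equation
\eqref{eq:mult} gives
\[
(f\ot f)\Delta=\sum_{a,b<n}\chi\,(i_a\sq i_b)f_{a+b}
=\sum_{m<n}\Delta_Ti_mf_m=\Delta_Tf,
\]
and $\ep_Tf=\ep_D\pi=\ep$. Since $C=\bigcup_nD^n$, these identities hold on $C$.
\end{proof}

\begin{theorem}\label{teo:smooth}
If $D$ is coseparable and $N$ is a $D$-bicomodule, then $T=T^c_D(N)$ is formally
smooth.
\end{theorem}

\begin{proof}
Consider the sequence of $T$-bicomodules, with the outer coactions,
\[
0\longrightarrow T\xrightarrow{\ \bD\ }T\sq T\xrightarrow{\ b\ }
T\sq N\sq T\longrightarrow0,
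\qquad b=(T\sq p_1\sq T)(\bD\sq T-T\sq\bD).
\]
In $\M$ it is the direct sum of its homogeneous parts. In degree $n$ the three
terms are
\[
N^{\square n},\qquad
\bigoplus_{a=0}^nN^{\square a}\sq N^{\square(n-a)},\qquad
\bigoplus_{a=1}^nN^{\square(a-1)}\sq N\sq N^{\square(n-a)},
\]
that is, $1$, $n+1$ and $n$ copies of $N^{\square n}$. By \ref{cl:T}, the two
morphisms are given by the integer matrices of the split exact sequence
\[
0\to\mathbb Z\to\mathbb Z^{n+1}\to\mathbb Z^n\to0,\qquad
x\mapsto(x,\dots,x),\qquad(x_a)_{a=0}^n\mapsto(x_a-x_{a-1})_{a=1}^n .
\]
So our sequence is split exact in $\M$. By Lemma \ref{lem:cosep}(b), the
bicomodules $T\sq T=T\sq D\sq T$ and $T\sq N\sq T$ are $\I$-injective. Now
\eqref{eq:shift} gives $\Ext^2(-,T)=0$.
\end{proof}

\begin{theorem}\label{teo:hered}
A formally smooth coalgebra $A$ is right hereditary.
\end{theorem}

\begin{proof}
Let $\Omega$ be the cokernel of $\Delta_A$. The sequence of bicomodules
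$0\to A\to A\ot A\to\Omega\to0$ is split, as a sequence of left comodules, by
$A\ot\ep_A$. By \eqref{eq:shift}, the bicomodule $\Omega$ is $\I$-injective, hence
a retract of $A\ot\Omega\ot A$. For a right comodule $L$, the functor
$L\square_A(-)$ gives a sequence of right comodules
\[
0\to L\to L\ot A\to L\square_A\Omega\to0
\]
which is split exact in $\M$. Its last term is a retract of $L\ot\Omega\ot A$, so
$\Ext^2(-,L)=0$ by \eqref{eq:shift}. Using \eqref{eq:shift} once more, $J/L$ is
$\I$-injective whenever $J$ is $\I$-injective and $L\to J$ lies in $\I$.
\end{proof}

\begin{theorem}\label{teo:main}
Let $\M$ be as in \ref{cl:setting}, and let $D$ be a subcoalgebra of a coalgebra
$E$ in $\M$. Suppose that
\begin{enumerate}
\item[1)] $D$ is coseparable;
\item[2)] the inclusion $D\to\widetilde D$ cosplits in $\M$.
\end{enumerate}
Then the following conditions are equivalent.
\begin{enumerate}
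\item[(i)] $\widetilde D$ is formally smooth.
\item[(ii)] $\widetilde D$ is right hereditary.
\item[(ii$'$)] $\widetilde D$ is left hereditary.
\item[(iii)] The coalgebra $\widetilde D$ is isomorphic to
$T^c_D\bigl((D\wedge_ED)/D\bigr)$.
\item[(iv)] The coalgebra $\widetilde D$ is isomorphic to $T^c_D(N)$ for some
$D$-bicomodule $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{teo:hered} gives (i)$\Rightarrow$(ii). Assume (ii). The right
comodule $\widetilde D$ is $\I$-injective and $D\to\widetilde D$ lies in $\I$, so
$\widetilde D/D$ is $\I$-injective. Thus (iii) holds by Theorem
\ref{teo:cotensor}. Clearly (iii)$\Rightarrow$(iv), and (iv)$\Rightarrow$(i) is
Theorem \ref{teo:smooth}.

Reversing the tensor product of $\M$ leaves the hypotheses, $\widetilde D$ and
condition (i) unchanged, and exchanges (ii) with (ii$'$). Hence
(i)$\Leftrightarrow$(ii$'$) as well.
\end{proof}

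\begin{remark}\label{rem:hyp}
In \cite[Theorem 3.23]{Ar} the category $\M$ is also assumed to be complete, and
2) is replaced by the condition that every inclusion $D^n\to D^{n+1}$ has a
retraction $r_n$ in $\M$. In that case the composites
$r_1\cdots r_{n-1}:D^n\to D$ are compatible, and they define a retraction of
$D\to\widetilde D$. So Theorem \ref{teo:main} contains that result.
\end{remark}

\begin{corollary}[\cite{JLMS}]
Let $E$ be a coalgebra over a field, with coseparable coradical $D$. Then
conditions {\rm(i)--(iv)} of Theorem \ref{teo:main}, with $E$ in place of
$\widetilde D$, are equivalent.
\end{corollary}

\begin{proof}
Every monomorphism of vector spaces cosplits, and $E=\widetilde D$ by
\cite[Corollary 9.0.4]{Sw}.
\end{proof}

\begin{examples}
The assumptions of \ref{cl:setting} hold for modules and for comodules over a
bialgebra over a field $K$, and for the other categories listed at the end of
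\cite[Section 3]{Ar}. In each of them, kernels, colimits and tensor products are
those of the underlying vector spaces.
\smallskip

$\bullet$ Let $\mathbf 1\to E$ be a coalgebra homomorphism and take $D=\mathbf 1$.
This coalgebra is coseparable, and the counit is a retraction of
$D\to\widetilde D$. So Theorem \ref{teo:main} applies with no splitting
assumption.
\smallskip

$\bullet$ Condition 2) is strictly weaker than the splitting condition of
\cite{Ar}. Let $\M$ be the category of $K$-linear representations of $\mathbb Z$.
Let $E$ have basis $e_0,e_1,e_2$, with $\Delta(e_n)=\sum_{a+b=n}e_a\ot e_b$, and
let the generator of $\mathbb Z$ fix $e_0,e_1$ and send $e_2$ to $e_2+e_1$. Then
$D=Ke_0$ falls under the previous example, $D^2=Ke_0\oplus Ke_1$ and $D^3=E$. An
equivariant morphism from $E$ to the trivial representation $D^2$ must kill
$e_1$, so $D^2\to D^3$ does not cosplit.
\end{examples}

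\end{document}
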